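# Manifold calculus without isotopy invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weiss classified the isotopy invariant polynomial and homogeneous functors on a manifold, and Arakawa extended this to arbitrary complete target ∞-categories. We remove both the isotopy invariance and the manifold. Polynomial functors on a locally compact space are exactly Weiss sheaves. On a locally finite-dimensional space, every Weiss sheaf, even of infinite degree, satisfies hyperdescent and is Kan extended from any basis. For targets with exact filtered colimits, we construct polynomial approximations of all presheaves and classify homogeneous functors by arbitrary sheaves on configuration spaces.

## 1. Introduction

### 1.1. Definitions

Throughout, $X$ is a second countable, locally compact Hausdorff space, $\mathcal C$ is a locally small ∞-category with small limits, and $\mathcal S$ is the ∞-category of ∞-groupoids. We call $X$ *locally finite-dimensional* if its compact subsets have finite covering dimension.

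A *presheaf* is a functor $F:\mathrm{Open}(X)^{op}\to\mathcal C$. It is *exhaustive* if it takes unions of increasing sequences to limits. It is *$k$-excisive* if
$$F(U)\xrightarrow{\simeq}\lim_{\emptyset\ne I\subset\{0,\dots,k\}}F\Big(U\setminus\bigcup_{i\in I}A_i\Big)$$
for every open $U$ and all pairwise disjoint closed subsets $A_0,\dots,A_k$ of $U$. Let $\mathrm{Poly}_k(X;\mathcal C)$ denote the exhaustive $k$-excisive presheaves. **No isotopy invariance is imposed.** For example, $U\mapsto C^\infty(U^k)$ is polynomial of degree $\le k$ on a smooth manifold, and is not isotopy invariant in general.

For $0\le k\le\infty$, a *$k$-set* is a finite, possibly empty, subset of $X$ with at most $k$ points. A *sieve* is a downward closed subset $\mathcal U\subset\mathrm{Open}(X)$, and we put $F(\mathcal U)=\lim_{V\in\mathcal U}F(V)$. A sieve $\mathcal U\subset \mathrm{Open}(U)$ is a *$k$-cover* of $U$ if each $k$-set in $U$ lies in a member of $\mathcal U$.

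A presheaf $F$ is a *Weiss $k$-sheaf* if $F(U)\simeq F(\mathcal U)$ for all $k$-covers. These form the ∞-category $W_k(X;\mathcal C)$. The *stalk* of an $\mathcal S$-valued presheaf at a finite set $S$ is $F_S=\operatorname{colim}_{U\supset S}F(U)$.

A *$k$-basis* is a family $\mathcal B$ of open sets containing a neighbourhood basis of every $k$-set. It need not be closed under intersections. The main example is the poset $\mathrm{Disj}^{\le k}(M)$ of finite disjoint unions of at most $k$ open discs in a manifold $M$. Let $W_k(\mathcal B;\mathcal C)$ consist of the functors $G:\mathcal B^{op}\to\mathcal C$ with $G(B)\simeq\lim_{\mathcal B\cap\mathcal U}G$ for every $k$-cover $\mathcal U$ of every $B\in\mathcal B$.

Finally, $\mathrm{UConf}_j(X)$ is the unordered configuration space of $j$ points.

### 1.2. Previous results

Weiss [W] treated space-valued isotopy invariant functors on smooth manifolds. Boavida de Brito and Weiss [BW] interpreted his approximations as sheafifications. Pryor [P] allowed other bases of discs, and Songhafouo Tsopméné and Stanley [ST1] allowed model categories as targets. Arakawa [A] proved the following for a manifold $M$ and any complete $\mathcal C$.

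* **(A1)** Right Kan extension is an equivalence from isotopy invariant presheaves on $\mathrm{Disj}^{\le k}(M)$ to isotopy invariant objects of $\mathrm{Poly}_k(M;\mathcal C)$. For isotopy invariant presheaves, polynomiality, Weiss descent and Weiss hyperdescent agree.
* **(A2)** If $\mathcal C$ is pointed, isotopy invariant homogeneous functors of degree $k$ are equivalent to local systems on $\mathrm{UConf}_k(M)$.

There are related results for simplicial complexes [T] and for constructible functors on smoothly stratified spaces [AFT, KSW, SSS]. Krannich and Kupers [KK] describe the passage from degree $k-1$ to degree $k$ for right modules over unital ∞-operads. The papers [ST2, DHS] relate polynomial functors to sheaves on spaces of finite subsets and on symmetric products.

As statements about presheaves on a manifold, all these results assume a form of isotopy invariance. Without it, Karlsson, Scheimbauer and Walde [KSW] distinguish Weiss cosheaves from hypercosheaves, and extend cosheaves from bases that are closed under intersection.

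### 1.3. New results

**Theorem 1.** *Let $\mathcal C$ be any ∞-category with small limits.*

1. *For $k<\infty$, we have $\mathrm{Poly}_k(X;\mathcal C)=W_k(X;\mathcal C)$.*

*Now let $X$ be locally finite-dimensional and $k\le\infty$.*

2. *(Hyperdescent.) Let $\chi:\mathcal I\to\mathrm{Open}(U)$ be a functor from a small ∞-category. Suppose that the full subcategory $\mathcal I_S=\{i:S\subset\chi(i)\}$ is weakly contractible for each $k$-set $S\subset U$. Then $F(U)\simeq\lim_iF(\chi(i))$ for every Weiss $k$-sheaf $F$.*
3. *For every $k$-basis $\mathcal B$, right Kan extension is an equivalence $W_k(\mathcal B;\mathcal C)\simeq W_k(X;\mathcal C)$.*

Dually, every Weiss cosheaf on a manifold is a hypercosheaf and is left Kan extended from disjoint unions of discs. This applies to all factorization algebras, locally constant or not.

We can say exactly when hyperdescent holds. A topological space is *hypercomplete* if stalks detect equivalences of $\mathcal S$-valued sheaves on it.

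**Theorem 2.** *For any $X$ and any $k\le\infty$, the following are equivalent.*

* *(a) $\mathrm{UConf}_j(X)$ is hypercomplete for every finite $j$ with $1\le j\le k$.*
* *(b) Stalks at $k$-sets detect equivalences in $W_k(X;\mathcal S)$.*
* *(c) The conclusion of Theorem 1(2) holds for all $\mathcal C$.*

The Hilbert cube is not hypercomplete [HTT, §6.5.4]. So the dimension hypothesis in Theorem 1(2) cannot simply be dropped when $k\geq1$.

Call $X$ *locally cone-like* if each point is the vertex of an open neighbourhood homeomorphic to the open cone on a compact space.

**Theorem 3.** *Let $X$ be locally finite-dimensional and locally cone-like, and let $k\le\infty$. Let $\mathcal B$ consist of the finite disjoint unions of at most $k$ open cones. For any complete $\mathcal C$, right Kan extension is an equivalence from isotopy invariant presheaves on $\mathcal B$ to isotopy invariant Weiss $k$-sheaves on $X$. The same holds for $\mathrm{Disj}^{\le k}(M)$ in a topological or smooth manifold.*

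Thus Theorems 1 and 3 contain (A1). Their proofs use neither handle decompositions nor the Ayala–Francis localization theorem.

Call $\mathcal C$ *admissible* if it also has filtered colimits and these commute with finite limits. Examples are ∞-topoi, compactly generated ∞-categories, and all stable ∞-categories with small limits and colimits.

**Theorem 4.** *Let $\mathcal C$ be admissible and $k<\infty$. The inclusion of $\mathrm{Poly}_k(X;\mathcal C)$ into all presheaves has a left exact left adjoint, given by*
$$T_kF(U)=\lim_{K\subset U\text{ compact}}\ \operatorname*{colim}_{\varepsilon\to0}\ \lim_VF(V).$$
*Here $V$ runs over the open sets contained in the $\varepsilon$-neighbourhood of some $k$-set in $K$, for a fixed proper metric.*

*Moreover, a map $f$ in $W_\infty(X;\mathcal S)$ is an equivalence if $T_kf$ is an equivalence for every finite $k$.*

Let $H_k=H_k(X)$ be the space of $k$-sets with the Hausdorff metric topology, in which $\emptyset$ is isolated. Then $H_{k-1}$ is closed in $H_k$, with open complement $j:\mathrm{UConf}_k(X)\to H_k$. For a sheaf $P$ on $H_k$, put $(q_*P)(U)=P(H_k(U))$.

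**Theorem 5.** *Let $\mathcal C$ be admissible and $1\le k<\infty$. The functor $q_*:\mathrm{Shv}(H_k;\mathcal C)\to\mathrm{Poly}_k(X;\mathcal C)$ has a left adjoint $q^*$.*

1. *Consider pairs $(G,\,P\to q^*G)$, where $G\in\mathrm{Poly}_{k-1}(X;\mathcal C)$ and $P\to q^*G$ is a map of sheaves on $H_k$ that is an equivalence over $H_{k-1}$. The functor*
$$F\mapsto(T_{k-1}F,\ q^*F\to q^*T_{k-1}F)$$
*is an equivalence from $\mathrm{Poly}_k(X;\mathcal C)$ to the ∞-category of such pairs. Its inverse sends a pair to $G\times_{q_*q^*G}q_*P$.*
2. *If $\mathcal C$ is pointed, then $L\mapsto q_*j_!L$ is an equivalence*
$$\mathrm{Shv}(\mathrm{UConf}_k(X);\mathcal C)\simeq\{F\in\mathrm{Poly}_k(X;\mathcal C):T_{k-1}F\simeq0\}.$$
*For disjoint open sets $U_1,\dots,U_k$, the object $L(U_1\times\dots\times U_k)$ is the total fibre of the cube $I\mapsto F(\bigcup_{i\in I}U_i)$.*

Theorems 4 and 5 need no dimension hypothesis. Theorem 5(2) extends (A2) from local systems to all sheaves, but only for admissible targets. Some hypothesis on $\mathcal C$ is needed here: Example 7.1 shows that, without isotopy invariance, limits alone do not guarantee that approximations exist.

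For $k\le1$, these theorems are essentially standard sheaf theory. To my knowledge they are new in this generality for $k\ge2$.

## 2. Excision is descent

*Proof of Theorem 1(1).* The sieves generated by an increasing sequence, or by the sets $U\setminus A_i$, are $k$-covers. The sequence, respectively the punctured cube, is cofinal in the sieve it generates. Hence Weiss $k$-sheaves are polynomial.

Conversely, let $F$ be polynomial and let $\mathcal U$ be a $k$-cover of $U$. For open $W\subset U$, put
$$F'(W)=\lim_{V\in\mathcal U}F(V\cap W).$$
This is a limit of polynomial functors of $W$, so it is polynomial. We must show that $F(U)\to F'(U)$ is an equivalence.

Let $\mathcal G$ be the sieve of those $W$ such that $F\to F'$ is an equivalence on every open subset of $W$. It has three properties.

* (i) It contains $\mathcal U$. Indeed, for $W\in\mathcal U$, the map $\mathcal U\to\mathrm{Open}(W)$, $V\mapsto V\cap W$, is a right adjoint and hence cofinal.
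* (ii) It is closed under unions of increasing sequences, by exhaustivity.
* (iii) If $A_0,\dots,A_k$ are disjoint and closed in $W$, and each $W\setminus A_i$ lies in $\mathcal G$, then $W\in\mathcal G$, by excision.

We claim that every compact $K\subset U$ lies in a member of $\mathcal G$. By compactness, the intersection of a chain of counterexamples is a counterexample. So if the claim fails, there is a minimal counterexample $K$.

By (i), $K$ contains distinct points $x_0,\dots,x_k$. Choose disjoint compact neighbourhoods $A_i\subset U$ of these points. By minimality, $K\setminus\operatorname{int}A_i\subset V_i$ for some $V_i\in\mathcal G$. The open set
$$W=\bigcap_{i=0}^k(V_i\cup\operatorname{int}A_i)$$
contains $K$, and $W\setminus A_i\subset V_i$. By (iii), $W\in\mathcal G$, a contradiction.

Thus $\mathcal G$ contains the interiors of a compact exhaustion of $U$, and (ii) gives $U\in\mathcal G$. ∎

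We record two facts about sieves.

**(S1)** A contravariant functor on sieves has the form $\mathcal U\mapsto F(\mathcal U)$ if and only if it sends the empty sieve to a terminal object, union–intersection squares to pullbacks, and directed unions to limits.

For necessity, these are colimit diagrams when sieves are viewed as subobjects of the terminal $\mathcal S$-valued presheaf. For sufficiency, compare the functor with the right Kan extension of its restriction to principal sieves. The comparison is an equivalence on unions of $n$ principal sieves, by induction on $n$, and every sieve is a directed union of these.

**(S2)** If $F$ is a Weiss $k$-sheaf and the sieves $\mathcal U\subset\mathcal V$ cover the same $k$-sets, then $F(\mathcal V)\simeq F(\mathcal U)$. Indeed, $F|\mathcal V$ is right Kan extended from $\mathcal U$.

## 3. Sections along families of compact sets

In Sections 3 and 4, $\mathcal C$ is admissible.

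Fix a compatible metric on $X$ with compact closed balls. Write $N_\varepsilon K$ and $\bar N_\varepsilon K$ for the sets of points at distance $<\varepsilon$ and $\le\varepsilon$ from $K$. Let $\mathcal K(X)$ be the space of compact subsets with the Hausdorff metric topology, with $\emptyset$ isolated. We use the following standard facts:

* The set $[K]$ of compact subsets of a compact set $K$ is compact.
* The union of a compact family of compact sets is compact.
* Being contained in a given open set is an open condition.
* Inclusion, and having at most $k$ points for finite $k$, are closed conditions.

A *complex* is a compact subset $Z\subset\mathcal K(X)$, possibly empty, that is closed under passing to compact subsets. Let $\Lambda$ be the lattice of complexes. For finite $k$, let $Z_k\subset Z$ consist of the $k$-sets in $Z$, and let $\Lambda_k=\{Z:Z=Z_k\}$.

Write $Z\prec\mathcal U$ if every member of $Z$ lies in a member of the sieve $\mathcal U$. For a presheaf $F$, define the filtered colimits
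$$F\langle Z\rangle=\operatorname*{colim}_{Z\prec\mathcal U}F(\mathcal U),\qquad F[K]=F\langle[K]\rangle=\operatorname*{colim}_{U\supset K}F(U).$$
These commute with finite limits in $F$. They are unchanged if $X$ is replaced by an open set containing all members of $Z$. Put
$$\mathcal N_\varepsilon Z=\bigcup_{K\in Z}\mathrm{Open}(N_\varepsilon K),\qquad Z^\varepsilon=\bigcup_{K\in Z}[\bar N_\varepsilon K].$$
By compactness of $Z$, each $Z^\varepsilon$ is a complex, $\bigcap_\varepsilon Z^\varepsilon=Z$, and each sieve $\mathcal U\succ Z$ contains some $\mathcal N_\varepsilon Z$. In particular, $F\langle Z\rangle=\operatorname{colim}_\varepsilon F(\mathcal N_\varepsilon Z)$.

A contravariant functor on a lattice of compact sets is *continuous* if it takes intersections of decreasing sequences to colimits. It is a *K-sheaf* if it also sends the empty set to a terminal object and union–intersection squares to pullbacks.

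The next proposition is a variant of Lurie's comparison of sheaves and K-sheaves [HTT, §7.3.4], which Aoki [Ao] extended to stably compact spaces. We prove the form we need.

**Proposition 3.1.** *The functor $F\mapsto F\langle-\rangle$, from presheaves to K-sheaves on $\Lambda$, has a fully faithful right adjoint whose image consists of the exhaustive presheaves. For exhaustive $F$,*
$$F(\mathcal U)\simeq\lim_{Z\prec\mathcal U}F\langle Z\rangle.$$
*Also, $F\mapsto F[-]$ is an equivalence from exhaustive presheaves to continuous functors on $\mathcal K(X)^{op}$.*

*Proof.* **Step 1: $F\langle-\rangle$ is a K-sheaf.** The empty complex is covered by the empty sieve, so its value is terminal. A sieve covering a decreasing intersection of complexes covers one of them, by compactness. This gives continuity.

Given complexes $Z,Z'$ and $\varepsilon>0$, we claim that for small $\delta$,
$$\mathcal N_\delta(Z\cap Z')\subset\mathcal N_\delta Z\cap\mathcal N_\delta Z'\subset\mathcal N_\varepsilon(Z\cap Z').$$
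The first inclusion is clear. If the second fails, there are $K_n\in Z$ and $K'_n\in Z'$ such that $N_{1/n}K_n\cap N_{1/n}K'_n$ is not in $\mathcal N_\varepsilon(Z\cap Z')$. Pass to subsequences converging to $K$ and $K'$. Then $K\cap K'\in Z\cap Z'$, and for small $\eta$,
$$N_\eta K\cap N_\eta K'\subset N_\varepsilon(K\cap K').$$
The left side contains $N_{1/n}K_n\cap N_{1/n}K'_n$ for large $n$, a contradiction.

Since $\mathcal N_\delta(Z\cup Z')=\mathcal N_\delta Z\cup\mathcal N_\delta Z'$, the square for $Z,Z'$ is a filtered colimit of the pullback squares in (S1). Hence it is a pullback.

**Step 2: the right adjoint.** For a K-sheaf $\Phi$, put $\beta\Phi(\mathcal U)=\lim_{Z\in D(\mathcal U)}\Phi(Z)$, where $D(\mathcal U)=\{Z:Z\prec\mathcal U\}$ is a directed poset. We check the conditions of (S1). The condition on the empty sieve is clear. The condition on directed unions holds because $D$ preserves them, by compactness.

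Union, the two projections, and intersection map $D(\mathcal U)\times D(\mathcal V)$ onto
$$D(\mathcal U\cup\mathcal V),\quad D(\mathcal U),\quad D(\mathcal V),\quad D(\mathcal U\cap\mathcal V).$$
Only the first surjectivity needs an argument. If $Z\prec\mathcal U\cup\mathcal V$, each member of $Z$ has a compact neighbourhood $L$ contained in a member of $\mathcal U$ or of $\mathcal V$. Finitely many of the $[L]$ cover $Z$, and we sort the complexes $Z\cap[L]$ into two groups accordingly.

Surjective maps of directed posets are cofinal. So the square for $\beta\Phi$ is a limit of pullback squares. Thus $\beta\Phi$ comes from a presheaf, and this presheaf is exhaustive.

Form the poset consisting of all complexes and all sieves, ordered by inclusion and $\prec$. Our two functors are left and right Kan extension to this poset, followed by restriction. Therefore $\beta$ is right adjoint to $F\mapsto F\langle-\rangle$.

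**Step 3: unit and counit.** We have $Z^{\varepsilon/2}\prec\mathcal N_\varepsilon Z$, and $W\prec\mathcal N_\varepsilon Z$ implies $W\subset Z^\varepsilon$. So the systems $\beta\Phi(\mathcal N_\varepsilon Z)$ and $\Phi(Z^\varepsilon)$ interleave. By continuity, the counit is an equivalence.

Choose a compact exhaustion of $U$ with $K_n\subset\operatorname{int}K_{n+1}$. The unit at $U$ is $F(U)\to\lim_nF[K_n]$. This tower interleaves with $F(\operatorname{int}K_n)$, so the unit is an equivalence for exhaustive $F$.

For the last assertion, use the poset of compact sets and open sets instead. It gives an adjunction between $F\mapsto F[-]$ and $\Phi\mapsto(U\mapsto\lim_{K\subset U}\Phi(K))$. These functors take continuous and exhaustive values respectively, and the same two interleavings apply. ∎

**Proposition 3.2.** *For finite $k$, an exhaustive presheaf $F$ is a Weiss $k$-sheaf if and only if $F\langle Z\rangle\to F\langle Z_k\rangle$ is an equivalence for every complex $Z$.*

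*Proof.* The sieves $\mathcal N_\varepsilon(Z_k)\subset\mathcal N_\varepsilon Z$ cover the same $k$-sets, so (S2) gives necessity. Conversely, the condition and Proposition 3.1 give
$$F(\mathcal U)\simeq\lim_{Z\in\Lambda_k,\ Z\prec\mathcal U}F\langle Z\rangle.$$
The indexing poset depends only on the $k$-sets covered by $\mathcal U$. ∎

*Proof of the first assertion of Theorem 4.* The operation $Z\mapsto Z_k$ is idempotent and preserves unions and intersections. So precomposition with it is a left exact reflection of K-sheaves onto those with $\Phi(Z)\simeq\Phi(Z_k)$. By Theorem 1(1) and Propositions 3.1 and 3.2, the left adjoint $T_k$ exists, is left exact, and satisfies
$$(T_kF)\langle Z\rangle\simeq F\langle Z_k\rangle.\tag{1}$$
Hence $T_kF(U)=\lim_{K\subset U}F\langle[K]_k\rangle$, which is the stated formula. ∎

In particular, $\mathrm{Poly}_k(X;\mathcal C)$ is equivalent to the ∞-category of K-sheaves on $\Lambda_k$.

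## 4. Classification

Let $f:\Phi\to\Psi$ be a map of K-sheaves. Say that $f$ is *cartesian along* $A\subset A'$ if $\Phi(A')\simeq\Phi(A)\times_{\Psi(A)}\Psi(A')$. Such inclusions are closed under composition, and they obey three further rules.

* **(R1)** If $f$ is cartesian along $A\subset A'$, $B\subset B'$ and $A\cap B\subset A'\cap B'$, then it is cartesian along $A\cup B\subset A'\cup B'$. This holds because pullbacks commute with pullbacks.
* **(R2)** If $f$ is an equivalence at $D$ and at $A\cap D$, then it is cartesian along $A\subset A\cup D$. Apply (R1) to $A\subset A$ and $A\cap D\subset D$.
* **(R3)** If $f$ is cartesian along $A_n\subset A$ for a decreasing sequence $A_n$, then it is cartesian along $\bigcap_n A_n\subset A$. This uses continuity and exactness of filtered colimits.

### 4.1. Two lemmas on ordinary sheaves

Let $Y$ be second countable, locally compact and Hausdorff. A sheaf on $Y$ is a Weiss $1$-sheaf with terminal value on $\emptyset$. So if $G$ is exhaustive with $G(\emptyset)\simeq *$, its sheafification is $aG=T_1G$. The functor $a$ is left exact, and $aG[A]=G\langle[A]_1\rangle$.

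A map of exhaustive presheaves is an *equivalence over* a closed set $D$ if it induces an equivalence on $G[A]$ for every compact $A\subset D$.

**Lemma 4.1.** *Let $g:G\to G'$ be a map of exhaustive presheaves on $Y$, both terminal on $\emptyset$.*

1. *If $g$ is an equivalence over a closed set $D$, so is $ag$.*
2. *If $g$ is cartesian along $[A]\cup[B]\subset[A\cup B]$ for all compact $A,B$, then $G\simeq G'\times_{aG'}aG$.*
3. *$G$ is a sheaf if and only if $G[-]$ is a K-sheaf on $\mathcal K(Y)$.*

*Proof.* For compact $A$, take successively finer finite closed covers with mesh tending to zero. This writes $[A]_1$ as a decreasing intersection of complexes $[A_1]\cup\dots\cup[A_n]$ with $\bigcup_i A_i=A$. The value on such a complex is a finite limit of values on intersections of the $A_i$. This proves (1).

For (2), by (R3) it suffices to show that $g$ is cartesian along $\bigcup_i[A_i]\subset[\bigcup_iA_i]$. Induct on $n$. With $A'=\bigcup_{i<n}A_i$, factor this inclusion through $[A']\cup[A_n]$. The first factor is handled by induction and (R1), and the second by hypothesis.

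In (3), sufficiency is (2) with $G'=*$. Necessity follows from Proposition 3.2, because $A\mapsto[A]_1$ preserves binary unions and intersections. ∎

**Lemma 4.2.** *Let $D\subset Y$ be closed, with open complement $j:O\to Y$.*

1. *A map of sheaves that is an equivalence over $D$ and on $O$ is an equivalence.*
2. *If $\mathcal C$ is pointed, restriction is an equivalence from the sheaves that vanish over $D$ to $\mathrm{Shv}(O;\mathcal C)$. We write $j_!$ for its inverse.*

*Proof.* (1) We may assume $D\neq\emptyset$. For compact $A$, let $A_n$ and $A'_n$ be its parts at distance $\le1/n$ and $\ge1/n$ from $D$. Since $A_n'\subset O$, (R2) shows that the map is cartesian along $A_n\subset A$. By (R3), it is cartesian along $A\cap D\subset A$. So its value at $A$ is a pullback of an equivalence.

(2) For a sheaf $P$, define a sheaf $P_D$ by $P_D[A]=P[A\cap D]$. It vanishes on $O$, and $P\to P_D$ is an equivalence over $D$. Therefore
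$$j_!L=\operatorname{fib}\big(j_*L\to(j_*L)_D\big)$$
vanishes over $D$ and restricts to $L$. If $P_D\simeq0$, the unit $P\to j_*(P|O)$ induces a natural map $P\to j_!(P|O)$. This is an equivalence by (1). ∎

### 4.2. Proof of Theorem 5

Identify $\mathrm{Poly}_k(X;\mathcal C)$ with K-sheaves on $\Lambda_k$, and sheaves on $H_k$ with K-sheaves on $\mathcal K(H_k)$. The sets $[K]_k$ with $K\subset U$ are cofinal among the compact subsets of $H_k(U)$. Hence $q_*$ is restriction along $\Lambda_k\subset\mathcal K(H_k)$.

This inclusion of posets has a left adjoint $d$, where $dA$ consists of all subsets of members of $A$. The map $d$ preserves finite unions. By compactness it also preserves decreasing intersections. So for a K-sheaf $\Phi$ on $\Lambda_k$, the functor $\Phi d$ is continuous and terminal on $\emptyset$. We regard it as an exhaustive presheaf on $H_k$ by Proposition 3.1. Then
$$q^*\Phi=a(\Phi d)$$
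defines a left adjoint of $q_*$.

Now consider the functor $(\Phi\to\Psi)\mapsto(\Psi,\ q^*\Phi\to q^*\Psi)$ on arrows of $\mathrm{Poly}_k$. It has the right adjoint
$$(\Psi,\ P\to q^*\Psi)\longmapsto(\Psi\times_{q_*q^*\Psi}q_*P\to\Psi).$$
By Lemma 4.1(1), this adjunction restricts to one between arrows that are equivalences on $\Lambda_{k-1}$ and pairs whose map is an equivalence over $H_{k-1}$. We show that the restricted adjunction is an equivalence.

*The unit.* Let $f:\Phi\to\Psi$ be an equivalence on $\Lambda_{k-1}$. Suppose $Z\subset Z'$ in $\Lambda_k$ have the same members of cardinality exactly $k$. Then $Z'=Z\cup Z'_{k-1}$, so $f$ is cartesian along $Z\subset Z'$ by (R2). This applies to $d(A\cap B)\subset dA\cap dB$.

For the presheaf $\Phi d$, restriction from $[A\cup B]$ to $[A]\cup[B]$ is the map
$$\Phi(dA)\times_{\Phi(dA\cap dB)}\Phi(dB)\longrightarrow\Phi(dA)\times_{\Phi(d(A\cap B))}\Phi(dB).$$
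The square comparing this with the same map for $\Psi$ is a pullback of three cartesian squares, so it is cartesian. Lemma 4.1(2) gives $\Phi d\simeq\Psi d\times_{q^*\Psi}q^*\Phi$. Restricting to $\Lambda_k$ shows that the unit is an equivalence.

*The counit.* Let $P\to Q=q^*\Psi$ be an equivalence over $H_{k-1}$, and put $\Phi=\Psi\times_{q_*Q}q_*P$. Since $dA=A\cup(dA)_{k-1}$, (R2) shows that $P\to Q$ is cartesian along $A\subset dA$. Hence, naturally in $A$,
$$\Phi(dA)=\Psi(dA)\times_{Q[dA]}P[dA]\simeq\Psi(dA)\times_{Q[A]}P[A].$$
Thus $\Phi d\to P$ is a pullback of the sheafification map $\Psi d\to Q$. Since $a$ is left exact, the counit $a(\Phi d)\to P$ is an equivalence.

Finally, restrict to $\Psi\in\mathrm{Poly}_{k-1}$. By (1), the arrows under consideration are then exactly the reflections $\Phi\to T_{k-1}\Phi$. They form an ∞-category equivalent to $\mathrm{Poly}_k$. This proves part 1.

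For part 2, take $G=0$ in part 1 and apply Lemma 4.2(2). It remains to compute the total fibre. Put $U_I=\bigcup_{i\in I}U_i$. Let $O_J\subset H_k$ be the open set of $k$-sets that lie in $U_J$ and meet every $U_i$ with $i\in J$. Then $H_k(U_I)=\coprod_{J\subset I}O_J$, so
$$F(U_I)\simeq\prod_{J\subset I}(j_!L)(O_J).$$
The total fibre of this cube is the factor for $J=\{1,\dots,k\}$, which is $L(U_1\times\dots\times U_k)$. ∎

## 5. Hypercompleteness

Presheaves in this section are $\mathcal S$-valued unless stated otherwise.

Hypercompleteness of a space is a local property and passes to open subsets. Separable metrizable spaces of finite covering dimension are hypercomplete, by [HTT, 7.2.3.6 and 7.2.1.12] and [HA, A.3.9]. Since $\mathrm{UConf}_j(X)$ is locally homeomorphic to $X^j$, every locally finite-dimensional $X$ satisfies condition (a) of Theorem 2.

**Lemma 5.1.** *Let $m$ be finite, and suppose $\mathrm{UConf}_j(X)$ is hypercomplete for $1\le j\le m$. If a presheaf $F$ has contractible stalks at all $m$-sets, then $F\langle Z\rangle\simeq *$ for all $Z\in\Lambda_m$.*

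*Proof.* Induct on $m$. For $m=0$, the only complexes are the empty one and $[\emptyset]$, so the claim holds.

Let $m\ge1$, $Z\in\Lambda_m$ and $E=Z_{m-1}$. For compact $A\subset H_m$, the set $E\cup(A\cap Z)$ is a complex. Put
$$P[A]=F\langle E\cup(A\cap Z)\rangle.$$
By induction, $P[A]=F\langle E\rangle\simeq *$ when $A\subset H_{m-1}$, including $A=\emptyset$. The assignment $A\mapsto E\cup(A\cap Z)$ preserves binary unions and all nonempty intersections. So $P$ is a K-sheaf, that is, a sheaf on $H_m$.

Let $S\in\mathrm{UConf}_m(X)$. If $S\notin Z$, the stalk of $P$ at $S$ is $F\langle E\rangle\simeq *$. If $S\in Z$, the stalk is
$$F\langle E\cup[S]\rangle\simeq F\langle E\rangle\times_{F\langle[S]_{m-1}\rangle}F_S\simeq *.$$
By hypercompleteness, $P$ is terminal on $\mathrm{UConf}_m(X)$. By Lemma 4.2(1), $P$ is terminal. Now take $A=Z$. ∎

The next lemma handles infinite degree, where there is no bound on the dimension of the configuration spaces.

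**Lemma 5.2.** *Let $k\le\infty$ and $F\in W_k(X;\mathcal S)$. Suppose that $F\langle Z\rangle\simeq *$ for every $Z\in\Lambda_m$ and every finite $m\le k$. Then $F\simeq *$.*

*Proof.* We first show that $F(X)$ is nonempty. Choose a compact exhaustion $K_n$ of $X$, and put $E^{(n)}=[K_n]_{\min(n,k)}$. We construct increasing complexes $Z^{(n)}$ and compatible classes $x_n\in\pi_0F\langle Z^{(n)}\rangle$, starting with the empty complex $Z^{(0)}$.

By hypothesis, $F\langle E^{(n)}\rangle$ and $F\langle Z^{(n-1)}\cap E^{(n)}\rangle$ are contractible. The K-sheaf axioms therefore give
$$\operatorname*{colim}_{\varepsilon\to0}F\langle Z^{(n-1)}\cup(E^{(n)})^\varepsilon\rangle\simeq F\langle Z^{(n-1)}\cup E^{(n)}\rangle\simeq F\langle Z^{(n-1)}\rangle.$$
So for some $\varepsilon_n>0$, the class $x_{n-1}$ lifts to a class $x_n$ on
$$Z^{(n)}=Z^{(n-1)}\cup(E^{(n)})^{\varepsilon_n}.$$
Choosing representatives and connecting paths gives a point of $\lim_nF\langle Z^{(n)}\rangle$.

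Let $\mathcal U_n$ be the sieve of open sets contained in some member of $Z^{(n)}$. Every sieve $\mathcal V\succ Z^{(n)}$ contains $\mathcal U_n$, so there are compatible maps $F\langle Z^{(n)}\rangle\to F(\mathcal U_n)$. We obtain a point of
$$\lim_nF(\mathcal U_n)=F\Big(\bigcup_n\mathcal U_n\Big).$$
Every $k$-set $S$ belongs to some $E^{(n)}$, and then $N_{\varepsilon_n}S\in\mathcal U_n$. Thus $\bigcup_n\mathcal U_n$ is a $k$-cover of $X$, and $F(X)$ is nonempty.

Now let $x:\mathbb S^r\to F(X)$ be a map from a sphere, with $r\geq0$. The fibre of the diagonal $F\to F^{\mathbb S^r}$ over $x$ again satisfies the hypotheses of the lemma, since these are stable under finite limits. So this fibre has a global section, which is a nullhomotopy of $x$. Hence $F(X)$ is contractible. The same argument applies to every open subset of $X$. ∎

*End of the proof of Theorem 4.* Let $f:F\to G$ be a map in $W_\infty(X;\mathcal S)$ with every $T_mf$ an equivalence. By (1), $f$ is an equivalence on each $\Lambda_m$. For any open $U$ and any $y\in G(U)$, the fibre of $F|U\to G|U$ over $y$ therefore satisfies the hypotheses of Lemma 5.2. So all fibres of $F(U)\to G(U)$ are contractible. ∎

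*Proof of Theorem 2.* **(a)⇒(b).** Let $F\to G$ be a map of Weiss $k$-sheaves that is an equivalence on stalks at $k$-sets. For $y\in G(U)$, the fibre over $y$ is a Weiss $k$-sheaf on $U$ with contractible stalks at $k$-sets. It is terminal by Lemmas 5.1 and 5.2.

**(b)⇒(c).** By applying the functors $\mathrm{Map}(c,-)$, we may assume $\mathcal C=\mathcal S$. Let $a_k$ be sheafification for the Weiss $k$-topology. The stalk at a $k$-set preserves colimits of presheaves and inverts inclusions of covering sieves. It therefore inverts $P\to a_kP$ for every presheaf $P$.

Write $h_V$ for the presheaf represented by $V$, and consider
$$u:\operatorname*{colim}_{i\in\mathcal I}h_{\chi(i)}\to h_U.$$
At a $k$-set $S\subset U$, its stalk is $|\mathcal I_S|\to *$. At any other $k$-set, both stalks are empty. By (b), $a_ku$ is an equivalence. Mapping $u$ into a Weiss $k$-sheaf gives (c).

**(c)⇒(a).** First, (c) implies that a Weiss $k$-sheaf $F$ with contractible stalks at all $k$-sets is terminal. To see this, write $F=\operatorname{colim}_{\mathcal I}h_{\chi(i)}$ as a presheaf. Then $|\mathcal I_S|\simeq F_S\simeq *$, so (c) gives $\mathrm{Map}(*,F)\simeq\mathrm{Map}(F,F)$. Hence the identity of $F$ factors through $*$.

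Suppose that $\mathrm{UConf}_m(X)$ is not hypercomplete for some finite $m$ with $1\le m\le k$. Taking a fibre of a noninvertible stalkwise equivalence gives a nonterminal sheaf with contractible stalks on some open subset. This sheaf has local sections, and being terminal is a local property. So on a smaller open set $O$ we obtain a *pointed* nonterminal sheaf with contractible stalks.

Extend it by zero to a sheaf $P$ on $H_m$, using Lemma 4.2 with $\mathcal C=\mathcal S_*$. By Theorem 5, $F=q_*P$ is a nonterminal Weiss $m$-sheaf, and hence a Weiss $k$-sheaf. But for every finite set $S$, the stalk $F_S$ is the product of the stalks of $P$ over the finite set $[S]_m$. So it is contractible, contradicting the first paragraph. ∎

*Proof of Theorem 1(2) and (3).* Part (2) follows from Theorem 2.

For (3), let $F\in W_k(X;\mathcal C)$ and let $\mathcal U$ be a $k$-cover of $U$. For each $k$-set $S\subset U$, the poset $\{B\in\mathcal B\cap\mathcal U:S\subset B\}$ is cofiltered. So (2) gives $F(U)\simeq\lim_{\mathcal B\cap\mathcal U}F$. This shows that $F|\mathcal B\in W_k(\mathcal B;\mathcal C)$. Taking $\mathcal U=\mathrm{Open}(U)$ shows that $F$ is the right Kan extension of $F|\mathcal B$.

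Conversely, let $F$ be the right Kan extension of $G\in W_k(\mathcal B;\mathcal C)$. Then $F(\mathcal U)\simeq\lim_{\mathcal B\cap\mathcal U}G$ for every sieve $\mathcal U$. If $\mathcal U$ is a $k$-cover of $U$, the condition on $G$ says that its restriction to $\mathcal B\cap\mathrm{Open}(U)$ is right Kan extended from $\mathcal B\cap\mathcal U$. Thus $F(U)\simeq F(\mathcal U)$.

Right Kan extension along a full inclusion is fully faithful, so (3) follows. ∎

## 6. The isotopy invariant case

Fix a set $\Gamma$ of homeomorphisms between open subsets of $X$ that contains the identities and is closed under composition, inverses and restriction. Examples are all homeomorphisms, or all diffeomorphisms. An *embedding* $U\to V$ is an element of $\Gamma$ with domain $U$ and image in $V$.

Let $I=[0,1]$. An *isotopy* is a continuous family of embeddings $\varphi:U\times I\to V$ whose track $(x,t)\mapsto(\varphi_t(x),t)$ is an open map into $V\times I$. On manifolds, openness is automatic by invariance of domain. On smooth manifolds one may instead allow only smooth isotopies, with no change below.

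An inclusion is an *isotopy equivalence* if it is invertible in the category of open sets and isotopy classes of embeddings. A presheaf is *isotopy invariant* if it inverts these inclusions.

Let $\mathcal B$ be a $\Gamma$-invariant family of open sets. A $k$-set $S$ is a *centre* of $B\in\mathcal B$ if $S$ has a neighbourhood basis of sets $B'\in\mathcal B$ for which $B'\subset B$ is an isotopy equivalence. By two-out-of-three, $S$ is then a centre of each such $B'$. Call $\mathcal B$ a *tame $k$-basis* if every member has a centre and every $k$-set is the centre of some member.

The families in Theorem 3 are tame: take the vertices as the centre and shrink radially. So Theorem 3 is a special case of the following.

**Theorem 6.1.** *Let $X$ be locally finite-dimensional, let $k\le\infty$, let $\mathcal B$ be a tame $k$-basis, and let $\mathcal C$ be complete. Every isotopy invariant $G:\mathcal B^{op}\to\mathcal C$ lies in $W_k(\mathcal B;\mathcal C)$, and its right Kan extension is isotopy invariant. Hence the equivalence of Theorem 1(3) identifies isotopy invariant presheaves on $\mathcal B$ with isotopy invariant Weiss $k$-sheaves.*

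*Proof.* Applying $\mathrm{Map}(c,-)$, we may assume $\mathcal C=\mathcal S$. Let $F$ be the Weiss $k$-sheafification of the right Kan extension of $G$. Sheafification preserves stalks at $k$-sets, so
$$G(B)\xrightarrow{\simeq}F_S\quad\text{whenever }S\text{ is a centre of }B.\tag{2}$$

It suffices to show that $F$ is isotopy invariant. For then $F(B)\simeq F_S$ as well, so $G\simeq F|\mathcal B$, and Theorem 1(3) applies. The argument adapts Lurie's proof of homotopy invariance for locally constant sheaves [HA, §A.2]. Fix an isotopy $\varphi:U\times I\to V$.

**Step 1.** *For each $k$-set $S\subset U$ and each $t_0\in I$, there is $B\in\mathcal B$ such that $\varphi_tS\subset B$ and $G(B)\simeq F_{\varphi_tS}$ for all $t$ near $t_0$.*

Choose members $B_0\supset B_1\supset B_2\supset B_3$ of $\mathcal B$ inside $U$, all with centre $S$. Arrange that each is relatively compact in the previous one and that all the inclusions are isotopy equivalences. By compactness and openness of the track, for $t$ near $t_0$ we have
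$$\varphi_{t_0}B_0\supset\varphi_tB_1\supset\varphi_{t_0}B_2\supset\varphi_tB_3.$$
The functor $G$ inverts both composites of two consecutive inclusions. By two-out-of-six, it inverts all three inclusions. Since $\varphi_tS$ is a centre of $\varphi_tB_1$, (2) shows that $B=\varphi_{t_0}B_0$ works.

**Step 2.** *If $F(V)\to F(\varphi_tU)$ is an equivalence for one $t$, then it is an equivalence for all $t$.*

The map $\varphi$ is open, so $F'(O)=F(\varphi(O))$ defines a presheaf on $U\times I$. For compact $K\subset U$ and $J\subset I$, consider the complex
$$Z(K,J)=[\emptyset]\cup\bigcup_{t\in J}[K\times\{t\}]$$
in $U\times I$. The continuous functor $K\mapsto F'\langle Z(K,I)\rangle$ defines an exhaustive presheaf $M$ on $U$, by Proposition 3.1.

The map $\varphi$ carries the neighbourhoods of $K\times\{t\}$ to a neighbourhood basis of $\varphi_tK$, so $F'[K\times\{t\}]\simeq F[\varphi_tK]$. We therefore have maps of presheaves on $U$
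$$\underline{F(V)}\to M\to F(\varphi_t(-)).\tag{3}$$
The first presheaf is constant, the first map is independent of $t$, and the composite is restriction.

We show that the second map is an equivalence on the stalk at each $k$-set $S$. The functor $J\mapsto F'\langle Z(S,J)\rangle$ is continuous, sends union–intersection squares to pullbacks, and has value $F(\emptyset)$ at $J=\emptyset$. So its fibre $P_x$ over any $x\in F(\emptyset)$ is a sheaf on $I$. The stalk of $P_x$ at $t$ is the fibre of $F_{\varphi_tS}\to F(\emptyset)$ over $x$.

Take $B$ as in Step 1. For $J$ contained in a small neighbourhood of $t_0$, restriction gives natural maps
$$G(B)\to F(B)\to F'\langle Z(S,J)\rangle.$$
Passing to fibres over $x$, we see that near $t_0$ the sheaf $P_x$ receives a stalkwise equivalence from a constant presheaf. As $I$ is hypercomplete, $P_x$ is locally constant.

For a locally constant sheaf on $I$, the map from global sections to each stalk is an equivalence [HA, A.2.1]. Applying this for every $x$ gives $M_S\simeq F_{\varphi_tS}$.

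By Theorem 2, the map $a_kM\to F(\varphi_t(-))$ is an equivalence. Thus (3) identifies $F(V)\to F(\varphi_tU)$ with the map $F(V)\to(a_kM)(U)$, which does not depend on $t$.

**Step 3.** Let $U\subset V$ be an isotopy equivalence, with isotopy inverse $e:V\to U$. By Step 2, both $F(V)\to F(eV)$ and $F(U)\to F(eU)$ are equivalences. Two-out-of-six applied to
$$F(V)\to F(U)\to F(eV)\to F(eU)$$
shows that $F(V)\simeq F(U)$. ∎

**Corollary 6.2.** *In this setting, let $F$ be an isotopy invariant presheaf on $X$. The map from $F$ to the right Kan extension of $F|\mathcal B$ is initial among maps to all Weiss $k$-sheaves, isotopy invariant or not.*

*Proof.* The target is a Weiss $k$-sheaf, and the map is an equivalence on $\mathcal B$. By Theorem 1(3), maps into a Weiss $k$-sheaf are determined by restriction to $\mathcal B$. ∎

So on isotopy invariant functors, our $T_k$ agrees with that of Weiss and Arakawa. If such a functor $F$ on a manifold is homogeneous, the sheaf of Theorem 5(2) has value $F(U_1\cup\dots\cup U_k)$ on a product of $k$ disjoint discs. It is therefore the local system of (A2).

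## 7. Two examples

**Example 7.1 (limits alone do not give approximations).** Let $\mathcal C$ be the large poset consisting of $\mathbb N$ followed by the ordinals in reverse order. It has all small infima. Let $X=\mathbb R$ and let $\lambda$ be Lebesgue measure. Put $F(U)=\lfloor1/\lambda(U)\rfloor\in\mathbb N$ for $U\neq\emptyset$, and let $F(\emptyset)$ be the top element.

Let $k\ge1$. For every $n$, the open subsets of measure less than $1/n$ form a $k$-cover of any open set. So every Weiss $k$-sheaf $G\ge F$ takes values in the reversed ordinals.

For each ordinal $\alpha$, let $G_\alpha$ have value $\alpha$ on nonempty sets and the top element on $\emptyset$. Then $G_\alpha$ is a Weiss $k$-sheaf above $F$. No Weiss $k$-sheaf above $F$ lies below every $G_\alpha$, so $T_kF$ does not exist.

**Example 7.2 (Taylor towers of Weiss sheaves need not converge).** An isotopy invariant Weiss ∞-sheaf on a manifold is the limit of its Taylor tower [A]. This fails without isotopy invariance. In particular, the case $k=\infty$ of Theorem 1 cannot be obtained by passing to the limit of the tower.

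Let $\mathcal C$ be the category of real vector spaces and $X=\mathbb R$. Let $F(U)$ consist of the continuous real functions on the space of all finite subsets of $U$, with the Hausdorff metric topology. This is a Weiss ∞-sheaf.

For $m\ge1$, choose continuous functions $\psi_{m,1},\dots,\psi_{m,m}:\mathbb R\to[0,1]$ with disjoint compact supports in $(0,1/m)$, each attaining the value $1$. Put
$$g_m(S)=\prod_{i=1}^m\max_{x\in S}\psi_{m,i}(x),\qquad g_m(\emptyset)=0.$$
For $m>k$, the complements of the supports generate a $k$-cover on which $g_m$ vanishes. So $g_m$ maps to zero in $T_kF(\mathbb R)$, and the partial sums of $\sum_mg_m$ define an element of $\lim_kT_kF(\mathbb R)$.

Suppose this element comes from $f\in F(\mathbb R)$. Since $T_k$ preserves stalks at $k$-sets, we have $f(S)=\sum_mg_m(S)$ for every finite $S$. Thus $f(\{0\})=0$. On the other hand, let $S_m$ consist of one maximum point of each $\psi_{m,i}$. Then $f(S_m)\ge1$ and $S_m\to\{0\}$, contradicting the continuity of $f$.
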